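\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=3cm,right=2.5cm,top=2.5cm,bottom=2.5cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{algorithm}[theorem]{Algorithm}
\newtheorem{remark}{Remark}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cQ}{\mathcal{Q}}

\begin{document}

\title{Direct and inverse theorems for piecewise constants on free partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We characterize, up to logarithmic factors, the functions on a square that can be approximated with a given order by piecewise constants on $N$ freely chosen convex cells or triangles. The characterization uses a modulus of continuity $\omega_N(f)_p$ in which every point has its own ellipse of steps. For $1\le p<\infty$ the error of the best $L_p$-approximation satisfies $E_{CN}(f)_p\le Cp\,\omega_N(f)_p$, and for $f\in L_q$, $q>p$, the converse holds with a loss of $\ln^2N$ in the number of cells. For H\"older functions in the uniform norm the criterion is an explicit integral of a local quantity. As an application we show that for $C^2$ functions the size of $N^{2/3}E_N(f)_p$ is determined by the curvature of the level curves. The direct $L_p$ theorem is shown to fail in every dimension $d\ge3$.
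\end{abstract}

\section{Introduction}

The central question about a method of nonlinear approximation is which functions it approximates with a given order. For univariate splines with free knots the answer is given by matching direct and inverse theorems, see \cite{DeVore}. In several variables there are such theorems when the partitions are restricted, for example to those taken from a fixed hierarchy of nested triangulations \cite{BDDP,KP}, or to those with well-shaped cells \cite{LP}. For free partitions, whose cells may be arbitrarily thin and point in any direction, the question has remained open, see \cite[Section 6.5]{DeVore} and \cite{CM,MC}. The results known to us give sufficient conditions, as in \cite{DL}, or describe the asymptotics for smooth and piecewise smooth functions. The usual interpolation technique is not available, because the sum of two splines with $N$ cells may have $N^2$ cells.

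In this paper we answer the question, up to logarithmic factors, for piecewise constants in two variables. This is the planar case of the setting of Kochurov \cite{Kochurov}, Davydov \cite{D12}, and Davydov, Kozynenko and Skorokhodov \cite{DKS}.

Let $\Omega=(0,1)^d$. We write $|\cdot|$ for Lebesgue measure and $\|\cdot\|_p$ for the norm of $L_p(\Omega)$. A \emph{convex partition} $\triangle$ is a finite family of disjoint open convex subsets of $\Omega$, the \emph{cells}, of total measure one. Let $\mathcal S_0(\triangle)$ be the space of functions that are constant on each cell. For real $N\ge1$ put
\[
E_N(f)_p:=\inf\big\{\|f-s\|_p:\ s\in\mathcal S_0(\triangle),\ \#\triangle\le N\big\}.
\]
The letters $C,c$ in estimates stand for positive constants, which are absolute unless stated otherwise.

The isotropic partitions of Birman and Solomyak \cite{BS} give the order $N^{-1/d}$ for smooth functions. It was found in \cite{Kochurov} for $d=2$, and in \cite{D12} for all $d$, that anisotropic cells improve it to $N^{-2/(d+1)}$. By \cite{DKS} this order holds on the Sobolev space $W^2_q(\Omega)$ whenever $\frac2{d+1}+\frac1p-\frac1q\ge0$. It cannot be improved for a $C^2$ function whose Hessian is definite at some point (\cite{D12} for $p=\infty$, and a result of Kozynenko quoted in \cite{DKS} for $p<\infty$). Still, classical smoothness does not determine the order for an individual function. A Lipschitz ridge function has order $N^{-1}$, and the characteristic function of a polygon is reproduced exactly.

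We measure smoothness as follows. A \emph{field} $U$ assigns to each $x\in\Omega$ an open ellipsoid $U(x)\subset\R^d$ centered at $x$, such that $|U(x)|$ is a measurable function of $x$. Its \emph{cost} is $\int_\Omega|U(x)|^{-1}\,dx$. A measurable function $g:\Omega\to[0,\infty]$ is a \emph{$U$-majorant} of $f$ if
\begin{align}
|f(x)-f(y)|&\le g(x)+g(y)&&\text{whenever } U(x)\cap U(y)\ne\varnothing,\label{two}\\
|f(x)|&\le g(x)&&\text{whenever } U(x)\not\subset\Omega.\label{bdry}
\end{align}
The second condition corresponds to extending $f$ by zero. We define the modulus
\[
\omega_N(f)_p:=\inf\big\{\|g\|_p:\ g\text{ is a $U$-majorant of $f$ for a field $U$ of cost at most } N\big\}.
\]
If all $U(x)$ are balls of volume $1/N$, then \eqref{two} is a pointwise description of smoothness at the scale $N^{-1/d}$ in the manner of Haj\l asz \cite{Hajlasz}. In general the ellipsoids may cross and may vary discontinuously. In this they differ from the Riemannian metrics used in mesh generation, which have to satisfy regularity conditions, see \cite{Mirebeau}.

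Our main result (Theorems~\ref{direct} and~\ref{inverse}) is that for $d=2$, $1\le p<q\le\infty$, $f\in L_q(\Omega)$ and $0<\delta\le\frac12$,
\begin{equation}\label{main}
\begin{aligned}
E_{CN}(f)_p&\le Cp\;\omega_N(f)_p,\\
\omega_{CN\ln^2(1/\delta)}(f)_p&\le E_N(f)_p+C\delta^{\frac1p-\frac1q}\|f\|_q .
\end{aligned}
\end{equation}
Consequently, for every $\alpha>0$,
\[
\omega_N(f)_p=\mathcal O(N^{-\alpha})\ \Longrightarrow\ E_N(f)_p=\mathcal O(N^{-\alpha})\ \Longrightarrow\ \omega_N(f)_p=\mathcal O(N^{-\alpha}\ln^{2\alpha}N),
\]
so the modulus determines the approximation exponent of each individual function. The first inequality in \eqref{main} is realized on conforming triangulations. Hence \eqref{main} applies equally to free triangulations.

In the uniform norm the criterion is completely local. Let $d=2$ and
\begin{equation}\label{holder}
|f(x)-f(y)|\le|x-y|^\gamma,\qquad x,y\in\Omega,
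\end{equation}
for some $0<\gamma\le1$. Denote by $m(x,\eps)$ the largest area of an ellipse in $\Omega$, centered at $x$, on which $|f-f(x)|\le\eps$. This is a positive upper semicontinuous function of $x$. Put
\[
\nu(f,\eps):=\int_\Omega\frac{dx}{m(x,\eps)+\eps^{2/\gamma}} .
\]
Theorems~\ref{udirect} and~\ref{uinverse} show that $\nu(f,\eps)$ is the number of cells needed for the accuracy $\eps$, up to logarithmic factors in the accuracy and in the number of cells.

The direct theorem gives upper bounds without any construction of a mesh. We use it to settle the saturation problem for $f\in C^2(\overline\Omega)$, $d=2$ and $p<\infty$. Let
\[
\kappa_f:=f_1^2f_{22}-2f_1f_2f_{12}+f_2^2f_{11},
\]
where subscripts denote partial derivatives, so that $|\kappa_f|$ is $|\nabla f|^3$ times the curvature of the level curve. With $\frac1\tau=\frac23+\frac1p$, Theorems~\ref{curvup} and~\ref{curvlow} give
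\begin{equation}\label{curv}
c\,\big\||\kappa_f|^{1/3}\big\|_\tau\le\liminf_{N\to\infty}N^{2/3}E_N(f)_p\le\limsup_{N\to\infty}N^{2/3}E_N(f)_p\le Cp\,\big\||\kappa_f|^{1/3}\big\|_\tau .
\end{equation}
Thus $E_N(f)_p=o(N^{-2/3})$ if and only if the level curves of $f$ are straight wherever $\nabla f\neq0$. The functional in \eqref{curv} plays the role that $\|\sqrt{|\det D^2f|}\|_{p/(p+1)}$ has for piecewise linear interpolation \cite{MC}.

Two counterexamples mark the limits of \eqref{main}. The direct theorem fails by a power of $N$ if \eqref{two} is required only for $y\in U(x)$ (Theorem~\ref{ex1}), and it fails by a power of $N$ in every dimension $d\ge3$ (Theorem~\ref{ex2}). We do not obtain a characterization free of logarithms, and we do not treat polynomials of higher degree.

The main difficulty is to turn a family of crossing ellipses into a partition without paying for the crossings. We count only the convex corners of level sets, and then show that these corners suffice as vertices of a triangulation. The second step uses the shortening argument familiar from functions of least gradient \cite{SWZ} and from geodesic separation of polygons \cite{Toussaint}. The centered ellipses in the inverse theorem are Macbeath regions, as used by B\'ar\'any and Larman \cite{BL}.

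Section~\ref{count} contains the geometric lemmas. The direct theorems are proved in Section~\ref{upper}, the inverse theorems in Section~\ref{lower}, and the counterexamples are given in Section~\ref{examples}. In Sections~\ref{count}--\ref{lower} we take $d=2$.

\section{Corner counting}\label{count}

In this section inequalities between functions are understood almost everywhere. A function $u:\R^2\to[-\infty,\infty]$ is \emph{polygonal} if it is constant on each cell of a finite arrangement of lines. We regard $\{u\le c\}$ as the union of the closed cells on which $u\le c$. Near any point $v$ this set is a union of sectors with apex $v$, and we merge adjacent sectors into maximal ones. We call $v$ a \emph{corner} of $u$ if, for some $c\in\R$, one of these maximal sectors has angle less than $\pi$. Reflex vertices are not counted, and they may be much more numerous than the corners.

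\begin{lemma}\label{sandwich}
Let $l\le u$ be polygonal functions that vanish outside $\Omega$, with $l<\infty$ and $u>-\infty$. Let $V$ consist of the vertices of $\Omega$, the corners of $u$ and the corners of $-l$. Then there are a conforming triangulation $\triangle$ of $\Omega$ with vertex set $V$ and a function $s\in\mathcal S_0(\triangle)$ such that $l\le s\le u$. In particular, $\#\triangle\le2\,\#V$.
\end{lemma}

\begin{proof}
Take an arrangement of lines that contains the sides of $\Omega$ and on whose cells $l$ and $u$ are constant. Let $W\supset V$ be the set of its vertices in $\overline\Omega$. By an \emph{edge} we mean any segment that joins two points of $W$ and contains no other point of $W$.

Consider all functions $s$ with $l\le s\le u$ that take only finite values of $l$ and $u$ and are locally constant outside a union of pairwise non-crossing edges. The edges across which $s$ changes its value are the \emph{jumps} of $s$. This set of functions is finite, and it contains $\max\{l,\min\{u,0\}\}$. Choose in it a function $s$ of least total variation, that is, with the least sum over all jumps of the length times the absolute difference of the two values.

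We claim that at each $w\in W\setminus V$ there are either no jumps or exactly two collinear ones. Suppose not. The jumps divide a neighborhood of $w$ into sectors. Take one sector with the largest value of $s$ and one with the smallest. At least one of the two has angle less than $\pi$. By the symmetry $(l,s,u)\mapsto(-u,-s,-l)$ we may assume that it is the former. Let $[w,w_1]$ and $[w,w_2]$ be the jumps bounding this sector, let $c$ be the value of $s$ on it, and let $c'<c$ be the larger of the values of $s$ on the other sides of these two jumps.

Denote by $T$ the closed triangle $w_1ww_2$ and by $H$ the convex hull of $(W\cap T)\setminus\{w\}$, and put $R:=T\setminus H$. The region $R$ is bounded by the two jumps and by a convex chain $\Gamma$ of edges from $w_1$ to $w_2$, which is shorter than $|w-w_1|+|w-w_2|$.

No jump enters the interior of $R$. Indeed, a jump does not cross $[w,w_1]$ or $[w,w_2]$, so each endpoint of its intersection with $T$ is either $w$ or a point of $H$. If both endpoints are in $H$, then the whole intersection is in $H$. Moreover, no jump leaves $w$ inside the sector. Hence $s=c$ on $R$.

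Next we show that $l\le c'$ on $R$. Let $F$ be the union of the closed polygons of positive area in which $T$ meets $\{l>c'\}$. If $F\not\subset H$, then the convex hull of $F$ has an extreme point $v\notin H$. Near $v$ the set $F$ lies in a sector of angle less than $\pi$. The set $\{l>c'\}$ does not continue across $[w,w_1]$ or $[w,w_2]$, because $l\le s\le c'$ on their other sides. Therefore $v$ is a corner of $-l$, and $v\in V\subset W$. But the only point of $W$ in $T\setminus H$ is $w$, and $w\notin V$. This contradiction gives $F\subset H$.

We may thus change the value of $s$ on $R$ from $c$ to $c'$ and stay in our set of functions. The total variation decreases by at least $(c-c')\big(|w-w_1|+|w-w_2|-\mathrm{length}\,\Gamma\big)>0$. This is impossible, and the claim follows.

By the claim, the jumps combine into non-crossing segments with endpoints in $V$. Complete them to a triangulation with vertex set $V$. Then $s$ is constant on each triangle, and the bound for $\#\triangle$ follows from Euler's formula.
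\end{proof}

\begin{remark}\rm
Suppose that $N$ possibly overlapping triangles in $\overline\Omega$ cover $\Omega$, and that $f$ oscillates by at most $\eps$ on each of them. Apply Lemma~\ref{sandwich} to $u(x)=\min_{T\ni x}\sup_Tf$ and $l(x)=\max_{T\ni x}\inf_Tf$. This gives $E_{6N+8}(f)_\infty\le\eps$, although the triangles may have about $N^2$ crossings.
\end{remark}

We now construct functions $l$ and $u$ with few corners. The data are positive numbers $\eps_0,\dots,\eps_J$, finite families $\cQ_0,\dots,\cQ_J$ of closed parallelograms, where those in $\cQ_j$ have area $2^{-j}$, and a real number $a_Q$ for each parallelogram $Q$. We assume that
\begin{equation}\label{compat}
\begin{aligned}
|a_Q-a_{Q'}|&\le\eps_j+\eps_i&&\text{if } Q\in\cQ_j,\ Q'\in\cQ_i,\ Q\cap Q'\ne\varnothing,\\
|a_Q|&\le\eps_j&&\text{if } Q\in\cQ_j,\ Q\not\subset\Omega.
\end{aligned}
\end{equation}
Let $\frac12Q$ be the concentric copy of $Q$ scaled by $\frac12$. Put $\lambda_{-1}:=0$, $D_{-1}:=\varnothing$ and
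\[
\lambda_j:=4\sum_{i\le j}\eps_i,\qquad D_j:=\bigcup_{i\le j}\bigcup_{Q\in\cQ_i}\tfrac12Q,\qquad \Sigma:=\sum_{j=0}^J2^j\,|\Omega\setminus D_{j-1}|\ge1 .
\]

\begin{algorithm}\label{alg}
Start with $u=0$ outside $\Omega$ and $u=\infty$ in $\Omega$. Run through the parallelograms of $\cQ_0$, then those of $\cQ_1$, and so on. For the current $Q\in\cQ_j$ let $c_Q$ be the least integer multiple of $2\eps_j$ that is not smaller than $a_Q+\eps_j+\lambda_{j-1}$. Let $A$ be the union of the closed polygons of positive area in which $Q$ meets $\{u\le c_Q\}$, and let $P$ be the convex hull of $A$.
\begin{itemize}
\item If $\frac12Q\subset P$, replace $u$ by $\min\{u,c_Q\}$ on $P$ (a free step).
\item Otherwise replace $u$ by $\min\{u,c_Q\}$ on $Q$ (a paid step).
\end{itemize}
\end{algorithm}

\begin{lemma}\label{greedy}
Under the assumptions \eqref{compat} there are a conforming triangulation $\triangle$ of $\Omega$ with $\#\triangle\le264\,\Sigma$ and a function $s\in\mathcal S_0(\triangle)$ such that
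\[
|s-a_Q|\le\lambda_j\quad\text{on }\Omega\cap\tfrac12Q,\qquad Q\in\cQ_j,\quad 0\le j\le J.
\]
\end{lemma}

\begin{proof}
Run Algorithm~\ref{alg}. For $Q\in\cQ_j$ we have
\begin{equation}\label{cQ}
a_Q+\eps_j+\lambda_{j-1}\le c_Q\le a_Q+\lambda_j-\eps_j ,
\end{equation}
and $u\le c_Q$ on $\frac12Q$ from the step for $Q$ onwards. If $Q\not\subset\Omega$, then $c_Q\ge0$ by \eqref{compat}. Hence $u$ remains zero outside $\Omega$.

The initial function has no corners. A step for $Q$ adds $P$ or $Q$ to the sets $\{u\le c\}$ with $c\ge c_Q$, and does not change the other sublevel sets. A new corner can therefore appear only at a vertex of the added polygon. A vertex $v$ of $P$ belongs to $A$, so the sector of $P$ at $v$ overlaps a maximal sector of $\{u\le c\}$ for each $c\ge c_Q$. If $v$ was not a corner, then all these maximal sectors had angle at least $\pi$, and $v$ does not become a corner. Thus a free step creates no corners, and a paid step creates at most four.

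Let us count the paid steps. Consider such a step for $Q\in\cQ_j$, and let $Y_Q$ be the part of $Q$ where $u>c_Q$ just before it. Some point $z\in\frac12Q$ lies outside $P$, so a half-plane bounded by a line through $z$ misses $P$. The translate of $\frac12Q$ centered at $z$ is contained in $Q$, and one half of it lies in this half-plane. Hence
\[
|Y_Q|\ge\tfrac18\,2^{-j}.
\]
If $Q'\in\cQ_i$ with $i<j$ meets $Q$, then by \eqref{cQ} and \eqref{compat}
\[
c_{Q'}\le a_{Q'}+\lambda_i-\eps_i\le a_Q+\eps_j+\lambda_{j-1}\le c_Q .
\]
So $u\le c_Q$ already holds on $Q\cap D_{j-1}$. It also holds on $Q\setminus\Omega$. Therefore $Y_Q\subset\Omega\setminus D_{j-1}$ up to a null set.

If $Q,Q'\in\cQ_j$ intersect, then $|c_Q-c_{Q'}|\le2\eps_j$. Thus $c_Q$ takes at most two values on the parallelograms of $\cQ_j$ that contain a given point. Each time the point belongs to $Y_Q$, the value of $u$ there drops to $c_Q$. So almost every point belongs to at most two sets $Y_Q$ with $Q\in\cQ_j$. It follows that $\cQ_j$ causes at most $16\cdot2^j|\Omega\setminus D_{j-1}|$ paid steps, and the final function $u$ has at most $64\,\Sigma$ corners.

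Run the algorithm once more with the numbers $-a_Q$, and call the result $-l$. At almost every point of $\Omega$, either $u=\infty$ or $u\ge a_Q+\eps_j$ for some $Q\in\cQ_j$ containing the point. Likewise, either $l=-\infty$ or $l\le a_{Q'}-\eps_i$ for some $Q'\in\cQ_i$ containing it. Hence $l\le u$ by \eqref{compat}. Lemma~\ref{sandwich} gives $s$ with $l\le s\le u$ on at most $2(128\,\Sigma+4)\le264\,\Sigma$ triangles. The required estimate follows from \eqref{cQ} and its counterpart for $l$.
\end{proof}

The finite families will be chosen as follows.

\begin{lemma}\label{select}
Let $j:\Omega\to\mathbb Z_+\cup\{\infty\}$ be measurable, $J\in\mathbb Z_+$ and $\delta>0$. Suppose that each $x$ with $j(x)\le J$ is the center of a parallelogram $Q(x)$ of area $2^{-j(x)}$. Then there are finite families $\cQ_i\subset\{Q(x):j(x)=i\}$, $0\le i\le J$, such that the sets $\frac12Q$, $Q\in\cQ_i$, cover $\{x:j(x)=i\}$ up to a set of measure $\delta$, and
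\[
\Sigma\le1+2\int_\Omega2^{\min\{j(x),J\}}\,dx .
\]
\end{lemma}

\begin{proof}
We may assume that $J2^{J+1}\delta\le1$. Take a compact subset of $\{x:j(x)=i\}$ that omits measure at most $\delta$, and cover it by the interiors of finitely many of the sets $\frac12Q(x)$ with $j(x)=i$. Then $|\Omega\setminus D_{i-1}|\le|\{x:j(x)\ge i\}|+J\delta$. Multiply by $2^i$ and sum over $i\le J$.
\end{proof}

\section{Upper estimates for $E_N(f)_p$}\label{upper}

We will use the fact that an open ellipse of area at least $2a$ contains a concentric closed parallelogram of area $a$.

\begin{theorem}\label{direct}
Let $1\le p<\infty$, $f\in L_p(\Omega)$ and $N\ge1$. Then
\[
E_{4000N}(f)_p\le70\,p\;\omega_N(f)_p .
\]
This remains true if only conforming triangulations are admitted in the definition of $E_N$.
\end{theorem}

\begin{proof}
Let $U$ be a field of cost at most $N$, and let $g$ be a $U$-majorant of $f$ with $\|g\|_p\le\eps$, where $\eps>0$. Truncation of $f$ at the levels $\pm M$ preserves \eqref{two} and \eqref{bdry}, and the truncations converge to $f$ in $L_p$. We may therefore assume that $|f|\le M$.

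Put $\eps_j:=\eps(2^j/N)^{1/p}$. Let $j(x)$ be the least $j\ge0$ such that
\[
2^{1-j}\le|U(x)|\quad\text{and}\quad g(x)\le\eps_j ,
\]
with $j(x)=\infty$ on the null set where $g=\infty$. By minimality, $2^{j(x)}\le1+4|U(x)|^{-1}+2N(g(x)/\eps)^p$. Hence
\begin{equation}\label{7N}
\int_\Omega2^{j(x)}\,dx\le7N .
\end{equation}
When $j(x)<\infty$, choose a parallelogram $Q(x)\subset U(x)$ of area $2^{-j(x)}$ centered at $x$, and put $a_{Q(x)}:=f(x)$. Then \eqref{compat} follows from \eqref{two} and \eqref{bdry}.

Fix $J$ and $\delta$, and take the families of Lemma~\ref{select}. By \eqref{7N} we have $\Sigma\le15N$, so Lemma~\ref{greedy} gives a function $s$ on at most $4000N$ triangles. Suppose that $j(y)=j\le J$ and $y\in\frac12Q(x)$ with $Q(x)\in\cQ_j$. Then $y\in U(x)\cap U(y)$, and so $|f(y)-f(x)|\le2\eps_j$. Moreover, $\lambda_j\le4\eps_j/(1-2^{-1/p})\le8p\,\eps_j$. Therefore
\[
|f(y)-s(y)|\le10p\,\eps_{j(y)}
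\]
outside a set $Z$ with $|Z|\le(J+1)\delta+|\{x:j(x)>J\}|$. Truncating $s$ at $\pm M$ does not increase the error at any point. Using \eqref{7N} again, we obtain
\[
\|f-s\|_p^p\le7(10p\,\eps)^p+(2M)^p|Z| .
\]
It remains to let $\delta\to0$ and then $J\to\infty$.
\end{proof}

In particular, it is enough to find a suitable ellipse at each point separately.

\begin{corollary}\label{jackson}
Let $1\le p<\infty$, $\alpha>0$ and $\frac1\tau=\alpha+\frac1p$. Extend $f\in L_p(\Omega)$ by zero, and let $G\in L_\tau(\Omega)$ be positive and finite. Suppose that for each $x\in\Omega$ and each $a>0$ there is an ellipse of area $a$ centered at $x$ on which
\begin{equation}\label{point}
|f-f(x)|\le G(x)\,a^\alpha .
\end{equation}
Then $E_{4000N}(f)_p\le70\,p\,N^{-\alpha}\|G\|_\tau$. For a given $N$ the hypothesis is needed only with $a=a(x):=N^{-1}\|G\|_\tau^\tau\,G(x)^{-\tau}$.
\end{corollary}

\begin{proof}
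The ellipses of area $a(x)$ form a field $U$ of cost $N$. The function $g(x):=G(x)a(x)^\alpha$ is a $U$-majorant, as one sees by comparing $f(x)$ and $f(y)$ with the value of $f$ at a common point of $U(x)$ and $U(y)$, or at a point outside $\Omega$. Since $1-\alpha\tau=\tau/p$, we have $\|g\|_p=N^{-\alpha}\|G\|_\tau$.
\end{proof}

The same two lemmas give the estimate in the uniform norm.

\begin{theorem}\label{udirect}
Let $f$ satisfy \eqref{holder}, and let $0<\eps\le\frac12$. If $N\ge C\nu(f,\eps)$, then
\[
E_N(f)_\infty\le C\gamma^{-1}\eps\ln(1/\eps).
\]
\end{theorem}

\begin{proof}
Put $r:=\eps^{1/\gamma}$, and let $J$ be the least integer with $2^J\ge16r^{-2}$. Let $j(x)$ be the least $j\ge0$ with $2^{1-j}<m(x,\eps)$. Then $2^{j(x)}\le4/m(x,\eps)$ and $2^J\le32r^{-2}$, whence
\[
2^{\min\{j(x),J\}}\le\frac{36}{m(x,\eps)+r^2}.
\]
Choose a parallelogram $Q(x)\subset\Omega$ of area $2^{-j(x)}$, centered at $x$, on which $|f-f(x)|\le\eps$. Then \eqref{compat} holds with $a_{Q(x)}:=f(x)$ and $\eps_j:=\eps$. Since $\nu(f,\eps)\ge\frac45$, Lemma~\ref{select} gives families with $\Sigma\le74\,\nu(f,\eps)$.

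For $x$ in the square $\Omega':=[\frac r4,1-\frac r4]^2$, the disc of radius $r/4$ shows that $m(x,\eps)>r^2/8$, and so $j(x)\le J$. By compactness we can add finitely many parallelograms $Q(x)$ to the families so that $D_J\supset\Omega'$. This does not increase $\Sigma$. Lemma~\ref{greedy} now gives a function $s$ on at most $C\nu(f,\eps)$ triangles with $|f-s|\le(4J+5)\eps$ almost everywhere on $\Omega'$.

The homothety $\varphi$ of $\overline\Omega$ onto $\Omega'$ moves points by at most $r$. Hence $\|f-s\circ\varphi\|_\infty\le(4J+6)\eps$. Finally, $s\circ\varphi$ has no more convex cells in $\Omega$ than $s$, and $J\le C\ln(1/r)$.
\end{proof}

We next prove the upper estimate in \eqref{curv}.

\begin{theorem}\label{curvup}
Let $f\in C^2(\overline\Omega)$, $1\le p<\infty$ and $\frac1\tau=\frac23+\frac1p$. Then
\[
\limsup_{N\to\infty}N^{2/3}E_N(f)_p\le Cp\,\big\||\kappa_f|^{1/3}\big\|_\tau .
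\]
\end{theorem}

\begin{proof}
Fix $\eta>0$ and a compact set $K\subset\Omega$. We verify \eqref{point} with $\alpha=\frac23$.

For $x\in K$ let $t$ be a unit vector orthogonal to $\nabla f(x)$, a fixed one if $\nabla f(x)=0$. Then $\kappa_f(x)=|\nabla f(x)|^2\,\partial_t^2f(x)$. Put $v:=|\nabla f(x)|+\eta$ and $k:=|\partial_t^2f(x)|+\eta$. Consider the ellipse centered at $x$ with the semi-axis $\sqrt{\eps/k}$ along $t$ and the other semi-axis $\eps/v$. By Taylor's formula, $|f-f(x)|\le\frac32\eps+o(\eps)$ on it, uniformly in $x\in K$. Its area is $a=\pi\eps^{3/2}(v^2k)^{-1/2}$. So there is $a_0>0$ such that \eqref{point} holds on $K$ for all $a\le a_0$ with $G:=2(v^2k)^{1/3}$.

For $x\in\Omega\setminus K$ put $\delta_i:=\min\{x_i,1-x_i\}$ and $F(z):=f(x_1+\delta_1z_1,x_2+\delta_2z_2)$, $|z|<1$. The first and second derivatives of $F$ are bounded independently of $x$. For $0<b\le1$ take the ellipse centered at $0$ with the semi-axis $b^{2/3}$ along $\nabla F(0)$ and the other semi-axis $b^{1/3}$. On it $|F-F(0)|\le C_fb^{2/3}$, where $C_f>0$ depends only on $f$. The corresponding ellipse at $x$ has area $a=\pi b\delta_1\delta_2$. For larger $a$ we use the bound $2\|f\|_\infty$. After increasing $C_f$, we obtain \eqref{point} for all $a$ with $G:=C_f(\delta_1\delta_2)^{-2/3}$. This function belongs to $L_\tau(\Omega)$ because $\frac23\tau<1$.

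Since $G\ge2\eta$ on $K$, the areas $a(x)$ in Corollary~\ref{jackson} are at most $a_0$ on $K$ when $N$ is large. Hence the upper limit is at most $Cp\|G\|_\tau$. Let $\eta\to0$, and let $K$ exhaust $\Omega$.
\end{proof}

\section{Estimates from below}\label{lower}

We begin with two elementary facts.

First, the cells of a convex partition with $N$ cells are polygons with at most $10N$ sides in total. Indeed, each cell is the intersection of $\Omega$ with half-planes that separate it from the other cells. The graph formed by the pairs of cells that share a segment is planar, so it has at most $3N$ edges. Different interior sides of a cell give different edges at this cell, and each cell has at most four sides on $\partial\Omega$. In particular, the partition can be refined into at most $8N$ triangles.

Second, let $x$ be an interior point of a triangle $T$, and let $b_1(x)\le b_2(x)$ be its two smallest barycentric coordinates. The points at which these two coordinates differ from those of $x$ by less than $b_1/2$ and $b_2/2$ form a parallelogram in $T$ of area $2|T|b_1b_2$. Hence $T$ contains an ellipse $U_T(x)$ centered at $x$ with
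\begin{equation}\label{mac}
|U_T(x)|=|T|\,b_1(x)b_2(x).
\end{equation}
Split $T$ into three parts according to which coordinate is the largest. On each part use the other two as variables, with Jacobian $2|T|$. This gives
\begin{equation}\label{wet}
\int_{\{b_1\ge\delta\}}\frac{dx}{|U_T(x)|}\le6\ln^2\frac1\delta,\qquad|\{b_1<\delta\}|\le6\delta|T| .
\end{equation}

\begin{theorem}\label{inverse}
Let $1\le p<q\le\infty$, $f\in L_q(\Omega)$, $N\ge1$ and $0<\delta\le\frac12$. Then
\[
\omega_{51N\ln^2(1/\delta)}(f)_p\le E_N(f)_p+13\,\delta^{\frac1p-\frac1q}\|f\|_q .
\]
\end{theorem}

\begin{proof}
Let $s$ be piecewise constant on at most $N$ convex cells, and refine them into at most $8N$ triangles. Let $Z$ consist of the sides of the triangles and the points with $b_1<\delta$. Then $|Z|\le6\delta$. Put $U(x):=U_T(x)$ for $x\in T\setminus Z$, and let $U(x)$ be a disc of unit area for $x\in Z$. By \eqref{wet} the cost of $U$ is at most $48N\ln^2(1/\delta)+1\le51N\ln^2(1/\delta)$.

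Set $M:=\delta^{-1/q}\|f\|_q$ and
\[
g:=|f-s|\,\chi_{\Omega\setminus Z}+(|f|-M)_++(|f|+M)\chi_Z .
\]
If $x,y\notin Z$ and their ellipses meet, then $x$ and $y$ lie in the same triangle, so $s(x)=s(y)$ and \eqref{two} holds. If $x\in Z$, then for every $y$
\[
|f(x)-f(y)|\le|f(x)|+M+(|f(y)|-M)_+\le g(x)+g(y).
\]
Condition \eqref{bdry} concerns only points of $Z$, where it is clear. Thus $g$ is a $U$-majorant.

Since $|\{|f|>M\}|\le\delta$, H\"older's inequality bounds the $L_p$-norms of the last two terms of $g$ by $\delta^{1/p-1/q}\|f\|_q$ and $12\,\delta^{1/p-1/q}\|f\|_q$, respectively.
\end{proof}

\begin{theorem}\label{uinverse}
Let $f$ satisfy \eqref{holder}, and let $0<\eps\le\frac12$. If $E_N(f)_\infty<\eps/2$, then
\[
\nu(f,\eps)\le C\gamma^{-2}N\ln^2(1/\eps).
\]
\end{theorem}

\begin{proof}
There is a partition into at most $8N$ triangles on each of which $f$ oscillates by less than $\eps$. By \eqref{mac}, $m(x,\eps)\ge|T|b_1b_2$ for $x\in T$. With $r:=\eps^{1/\gamma}$, and since $|T|\le1$,
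\[
\int_T\frac{dx}{m(x,\eps)+r^2}\le6\int_0^1\!\!\int_0^1\frac{dt_1\,dt_2}{t_1t_2+r^2}\le C\ln^2\frac1r .
\]
Sum over the triangles.
\end{proof}

Taking for $\delta$ a sufficiently large negative power of $N$ in Theorem~\ref{inverse}, and combining the direct and inverse theorems, we obtain the characterization.

\begin{corollary}\label{char}
Let $\alpha_0>0$.
\begin{enumerate}
\item Let $1\le p<q\le\infty$ and $f\in L_q(\Omega)$. Then $E_N(f)_p=\mathcal O(N^{-\alpha})$ for all $\alpha\in(0,\alpha_0)$ if and only if $\omega_N(f)_p=\mathcal O(N^{-\alpha})$ for all $\alpha\in(0,\alpha_0)$.
\item Let $f$ satisfy \eqref{holder}. Then $E_N(f)_\infty=\mathcal O(N^{-\alpha})$ for all $\alpha\in(0,\alpha_0)$ if and only if $\nu(f,\eps)=\mathcal O(\eps^{-1/\alpha})$, $\eps\to0$, for all $\alpha\in(0,\alpha_0)$.
\end{enumerate}
\end{corollary}

For smooth functions the logarithm can be avoided by estimating the error on each cell. No restriction on the diameters of the cells is needed.

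\begin{theorem}\label{curvlow}
Let $f\in C^2(\overline\Omega)$, $1\le p<\infty$ and $\frac1\tau=\frac23+\frac1p$. Then
\[
\liminf_{N\to\infty}N^{2/3}E_N(f)_p\ge c\,\big\||\kappa_f|^{1/3}\big\|_\tau .
\]
\end{theorem}

\begin{proof}
Fix $\eta>0$ and let $K:=\{x\in\overline\Omega:|\kappa_f(x)|\ge\eta\}$. For a closed triangle $T\subset\overline\Omega$ put $e(f,T):=|T|^{-1/p}\inf_{a\in\R}\|f-a\|_{L_p(T)}$.

Suppose that $T$ has diameter $h\le1$ and contains a point $x\in K$. Let $P$ be the quadratic Taylor polynomial of $f$ at $x$, and let $A$ be an affine map of a fixed reference triangle onto $T$. All norms on quadratic polynomials modulo constants are equivalent. Hence the first and second derivatives of $P\circ A$ on the reference triangle are bounded by $Ce(P,T)$. The expression $\kappa$ is cubic in these derivatives, and $\kappa_{P\circ A}=(\det A)^2\,\kappa_P\circ A$. Therefore
\[
e(P,T)\ge c|T|^{2/3}|\kappa_f(x)|^{1/3},\qquad e(P,T)\ge c\big(h|\partial_tf(x)|+h^2|\partial_t^2f(x)|\big),
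\]
where $t$ is the direction of the longest side of $T$.

If $\partial_tf(x)=\partial_t^2f(x)=0$, then $\kappa_f(x)=0$. By compactness it follows that $e(P,T)\ge c_\eta h^2$, with $c_\eta>0$ depending only on $f$ and $\eta$. On the other hand, $|f-P|=o(h^2)$ on $T$, uniformly in $x$. So there is $\rho\in(0,1]$ such that $e(f,T)\ge\frac12e(P,T)$ for $h\le\rho$, and then
\begin{equation}\label{cell}
e(f,T)\ge c|T|^{2/3}|\kappa_f(x)|^{1/3},\qquad e(f,T)\ge\tfrac12c_\eta h^2 .
\end{equation}

Take $s$ with at most $N$ cells and $\|f-s\|_p\le E_N(f)_p+1/N$, and refine its partition into at most $8N$ triangles. A triangle $T$ that meets $K$ and has diameter greater than $\rho$ contains a homothetic copy of diameter $\rho$ that meets $K$ and has area at least $\rho^2|T|/2$. By the second estimate in \eqref{cell}, the total area of such triangles is $\mathcal O(\|f-s\|_p^p)=o(1)$.

For each of the other triangles that meet $K$, use the first estimate in \eqref{cell} at a point where $|\kappa_f|$ is largest. This gives $\int_T|\kappa_f|^{\tau/3}\le C\|f-s\|_{L_p(T)}^\tau$. By H\"older's inequality and the identity $1-\frac\tau p=\frac{2\tau}3$,
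\[
\int_K|\kappa_f|^{\tau/3}\le C(8N)^{2\tau/3}\|f-s\|_p^\tau+o(1).
\]
Let $N\to\infty$ and then $\eta\to0$.
\end{proof}

\section{Two counterexamples}\label{examples}

We need the analogue of \eqref{wet} for a box $B\subset\R^d$ with sides parallel to the axes. Assign to $x\in B$ the largest ellipsoid in $B$ that is centered at $x$ and has axes parallel to those of $B$. Let $B_\delta$ be the set of points whose distance from each face is at least $\delta$ times the width of $B$ in that direction. Integration in each variable gives
\begin{equation}\label{box}
\int_{B_\delta}\frac{dx}{|U(x)|}\le C_d\ln^d\frac1\delta,\qquad|B\setminus B_\delta|\le2d\delta|B| .
\end{equation}

Let $\omega_N'(f)_p$ be defined in the same way as $\omega_N(f)_p$, except that \eqref{two} is required only for $y\in U(x)$. The first example shows that for $p<\infty$ the interaction between crossing ellipses cannot be ignored.

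\begin{theorem}\label{ex1}
Let $d=2$ and $1\le p<\infty$. For every large even $n$ there is a function $f$ with $|f|\le1$ such that
\[
\omega'_{Cn^2\ln^2n}(f)_p\le Cn^{-8/p},\qquad E_{n^3/640}(f)_p\ge\tfrac1{400}\,n^{-4/p}.
\]
\end{theorem}

\begin{proof}
Divide $\Omega$ into $n^2$ open squares of side $h:=1/n$. Through their centers draw $n$ horizontal and $n$ vertical bands of width $w:=n^{-5}$. Split each band lengthwise into $n$ equal stripes. Put $f=0$ outside the bands and on the $n^2$ small squares where two bands cross. On the rest of each band let $f=\pm1$ on alternate stripes.

Apply \eqref{box} with $\delta=n^{-8}$ to the $2n^2$ stripes and to the $(n+1)^2$ rectangles between the bands. Let $Z$ consist of the crossings, the boundaries of these boxes and the sets $B\setminus B_\delta$. Then $|Z|\le Cn^{-8}$. Use discs of unit area on $Z$, and put $g:=2\chi_Z$. If $x\notin Z$ and $y\in U(x)$, then $f(y)=f(x)$ or $y\in Z$. This proves the first estimate.

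Now let $s$ have at most $N\le n^3/640$ cells, and hence at most $10N$ sides. We claim that none of the $n^2$ squares $B$ has both of the following properties:
\begin{itemize}
\item[(i)] the integral of $|f-s|$ over the bands in $B$ is at most $wh/100$;
\item[(ii)] fewer than $n/16$ sides have an endpoint in $B$.
\end{itemize}
Suppose that $B$ has both. Consider the vertical sections of the horizontal band in $B$ away from the crossing. If $s$ has at most $n/4$ jumps on such a section, then it is constant on at least $n/4$ disjoint pairs of adjacent stripes, and the integral of $|f-s|$ over the section is at least $w/2$. By (i), the abscissas of the sections with more than $n/4$ jumps form a set of measure at least $h-w-h/50\ge h/2$. So the parts of the sides that lie in this band and in $B$ have horizontal projections of total length at least $nh/8=1/8$.

The sides with slope greater than $1/4$ in absolute value contribute at most $10N\cdot4w<1/16$ to this length. By (ii), the sides with an endpoint in $B$ contribute less than $1/16$. Hence some side meets the band, has slope at most $1/4$ in absolute value, and has no endpoint in $B$. It crosses $B$ from left to right. In the same way another side crosses $B$ from bottom to top. These two sides cross each other, which is impossible for a partition. The claim is proved.

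Property (ii) fails for at most $20N\cdot16/n\le n^2/2$ squares. So (i) fails for at least $n^2/2$ squares, and the integral of $|f-s|$ over the bands is at least $n^{-4}/200$. The bands have area at most $2n^{-4}$, and H\"older's inequality gives the second estimate.
\end{proof}

The second example rests on the difference between covering and partitioning for the majority function, a phenomenon familiar from Boolean complexity. We use Bonami's inequality \cite[Theorem~9.21]{OD}: if $X$ is a polynomial of degree at most three in independent uniform random signs, then $(\mathbb E|X|^q)^{1/q}\le(q-1)^{3/2}(\mathbb EX^2)^{1/2}$ for all $q\ge2$.

\begin{theorem}\label{ex2}
Let $d\ge3$ and $1\le p<\infty$. For every large $n$ there is a function $f:\Omega\to\{-1,1\}$ such that
\[
\omega_{Cn^2\ln^dn}(f)_p\le\frac1n,\qquad E_{cn^3/\ln^3n}(f)_p\ge\frac14 ,
\]
where $C$ depends only on $d$ and $p$.
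\end{theorem}

\begin{proof}
For $i=1,2,3$ let $r_i=r_i(x_i)$ be constant on each of the intervals $[\frac{k-1}n,\frac kn)$, its values being independent uniform random signs. Put
\[
\psi:=r_1r_2r_3,\qquad f:=\tfrac12(r_1+r_2+r_3-\psi).
\]
Thus $f$ is the majority of the three signs.

At every point two of the signs agree. Hence almost every point lies in an open box on which $f$ is constant, obtained by restricting two of the first three coordinates to grid intervals. There are at most $3n^2$ such boxes, of total volume at most $3$. Assign each of these points to one of its boxes in a measurable way, and apply \eqref{box}. On the exceptional set $Z$, which has measure at most $6d\delta$, use balls of unit volume, and put $g:=2\chi_Z$. If the ellipsoids of two points outside $Z$ meet, then $f$ has the same value at both points. So $g$ is a $U$-majorant, and the first estimate follows with $\delta=(2n)^{-p}/(6d)$.

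It is enough to prove the second estimate for $d=3$ and $p=1$. For larger $d$ one integrates over three-dimensional sections, on which the cells remain convex.

For a tetrahedron $T\subset\overline\Omega$, the integral $\int_T\psi$ is a multilinear form in the signs. Its coefficients lie in $[0,n^{-3}]$ and have sum $|T|$, so its second moment is at most $n^{-3}|T|$. By Bonami's and Markov's inequalities with $q=50\ln n$,
\[
\Big|\int_T\psi\Big|\le C\big(n^{-3}|T|\ln^3n\big)^{1/2}
\]
with probability at least $1-n^{-50}$. There are $\mathcal O(n^{48})$ tetrahedra with vertices in $n^{-4}\mathbb Z^3\cap\overline\Omega$, including degenerate ones, and every tetrahedron in $\overline\Omega$ differs from one of them by a set of volume $\mathcal O(n^{-4})$. For large $n$ we can therefore fix the signs so that $|\int_\Omega r_i|\le\frac13$ for $i=1,2,3$, and
\begin{equation}\label{disc}
\Big|\int_T\psi\Big|\le C\big(n^{-3}|T|\ln^3n\big)^{1/2}+n^{-3}\quad\text{for all tetrahedra }T\subset\overline\Omega .
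\end{equation}
Since $f\psi=\frac12(r_2r_3+r_1r_3+r_1r_2-1)$, we have $\int_\Omega f\psi\le-\frac13$.

There is an absolute constant $k$ such that every convex body in $\R^3$ contains at most $k$ non-overlapping tetrahedra that fill at least $0.99$ of its volume. To see this, put the body in John's position and inscribe a polytope whose vertices form a fine net on its boundary.

Let $s$ have at most $N$ convex cells. We may assume that $|s|\le1$. By \eqref{disc} and the Cauchy--Schwarz inequality,
\[
\Big|\int_\Omega s\psi\Big|\le0.01+C\big(kNn^{-3}\ln^3n\big)^{1/2}+kNn^{-3}\le\frac1{12}
\]
if $N\le cn^3/\ln^3n$. Hence $\|f-s\|_1\ge\big|\int_\Omega(f-s)\psi\big|\ge\frac14$.
\end{proof}

\end{document}
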